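# Globalization of twisted partial actions on arbitrary rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dokuchaev, Exel and Simón proved that every unital twisted partial group action on a product of indecomposable rings has a globalization. We show that a group $G$ has this property on all unital rings if and only if $G$ is countable. The same dichotomy holds for uniqueness of globalizations. For arbitrary groups we prove existence and uniqueness on all centrally complete rings, and we determine exactly when a unital globalization exists. Existence can fail already on the ring of eventually constant sequences. As a by-product, we disprove a conjecture of Alves, Dokuchaev and Kochloukova on partial cohomological dimension.

## 1. Introduction

A twisted partial action $\alpha$ of a group $G$ on a unital ring $A$ is *unital* if all its domains $D_g$ are unital rings. This condition is necessary for $\alpha$ to have a globalization. For untwisted actions it is also sufficient, by Dokuchaev and Exel [DE, Theorem 4.5].

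### Previous results

* Dokuchaev, Exel and Simón proved that the condition is sufficient for twisted actions when $A$ is a product of indecomposable rings [DES, Theorem 7.2]. For such rings they proved uniqueness up to equivalence, provided that there is a globalization on a unital ring [DES, Theorem 8.7]. For general $A$ they reduced existence to an extension problem for the twist [DES, Theorem 4.1]. Criteria of this kind were later given for Hopf algebras [ABDP] and groupoids [BLT].
* For commutative products of indecomposable rings, Dokuchaev, Khrypchenko and Simón [DKS1] treated cocycles of every degree and removed the unitality assumption from the uniqueness theorem. An additive analogue is in [DKS2].
* For countable $G$, Jerez [J] identified the cohomology of modules over the partial group algebra with ordinary group cohomology. This is closely related to the special case of our results in which $G$ is countable and $A$ is commutative, and we claim no priority for that case.

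To our knowledge, existence on general noncommutative rings had not been established even for finite groups, and no non-globalizable unital twisted partial action was known.

### New results

"Countable" includes finite. Globalizations and their equivalence are recalled in Section 2.

**Theorem A.** *For a group $G$ the following are equivalent.*

1. *$G$ is countable.*
2. *Every unital twisted partial action of $G$, on any unital ring, has a globalization.*
3. *Any two globalizations of any unital twisted partial action of $G$ are equivalent.*

*For every uncountable $G$, statement 2 fails for an action on a commutative $C^*$-algebra $C(X)$ twisted by roots of unity. Statement 3 fails for an untwisted action that has two twisted globalizations on non-isomorphic rings.*

Call $A$ *centrally complete* if its central idempotents form a complete Boolean algebra, and $A\to\prod_i p_iA$ is bijective for every orthogonal family $(p_i)$ of central idempotents with supremum $1$. Products of indecomposable rings are centrally complete. So are regular right self-injective rings [G, Chapter 9]. A concrete example with no indecomposable factor is the ring of measurable functions on $[0,1]$ modulo null functions.

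**Theorem B.** *Let $\alpha$ be a unital twisted partial action of an arbitrary group $G$ on $A$. Then $\alpha$ has a globalization, unique up to equivalence, in each of the following cases:*

* *(a) there is a countable $T\subseteq G$ with $A=\sum_{t\in T}D_{gt}$ for all $g\in G$;*
* *(b) $A$ is centrally complete.*

*Moreover, $\alpha$ has a globalization on a unital ring if and only if (a) holds with $T$ finite.*

Theorem B contains both main theorems of [DES]. It shows that the uniqueness theorem there needs only one of its two hypotheses, and that either one suffices. Proposition 4.3 gives the corresponding extension of [DKS1] in all degrees.

By [DES], every unital twisted partial action on the ring of all sequences over a field is globalizable. This fails for one of its simplest subrings.

**Theorem C.** *Let $A$ be the ring of eventually constant sequences over a field of characteristic $\ne2$, or the ring of convergent complex sequences. Then $\prod_{n\ge0}\mathbb Z/2$ has a non-globalizable unital twisted partial action on $A$.*

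The underlying dividing line is topological. A *$G$-pair* $(Y,X)$ consists of a totally disconnected Hausdorff $G$-space $Y$ and a compact open subset $X$ with $Y=\bigcup_g gX$. We say that $\alpha$ *lies over* $(Y,X)$ if there is a unital Boolean embedding $\iota$ of the clopen subsets of $X$ into the central idempotents of $A$ such that
$$\alpha_g\big(\iota(V)1_{g^{-1}}\big)=\iota(X\cap gV)$$
for all $g$ and $V$. Here $1_g$ is the identity of $D_g$. Every unital $\alpha$ lies over some pair: take the Stone space of the central idempotents of $A$ and its enveloping space [Ab].

**Theorem D.** *For a $G$-pair $(Y,X)$ the following are equivalent.*

1. *$Y$ is paracompact.*
2. *Every unital twisted partial action over $(Y,X)$ has a globalization, unique up to equivalence.*
3. *For every untwisted unital partial action over $(Y,X)$, all its twisted globalizations have isomorphic underlying rings.*

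Alves, Dokuchaev and Kochloukova conjectured that the partial cohomological dimension of a group over a field equals its ordinary cohomological dimension [ADK, Conjecture D]. Their Conjecture E is the case of free groups. Jerez [J] proved Conjecture D for countable groups.

**Corollary E.** *If $G$ is free of uncountable rank and $p$ is prime, then $\operatorname{cd}^{par}_{\mathbb F_p}G\ge2>1=\operatorname{cd}_{\mathbb F_p}G$. Thus Conjectures D and E of [ADK] are false.*

**Sources of the ideas.** The positive results replace the coset transversal in the corestriction argument of [DES] by a transversal that varies over the central idempotents. This is an algebraic form of the familiar pull-back of cocycles along a section of a groupoid equivalence. The counterexample for general uncountable groups combines the prism identity from algebraic topology with the classical free-set argument of infinite combinatorics.

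## 2. Preliminaries

We write $R^\times$ for the group of units of $R$.

A unital twisted partial action consists of central idempotents $1_g\in A$, ring isomorphisms $\alpha_g:D_{g^{-1}}\to D_g$ where $D_g=1_gA$, and elements $w_{g,h}\in(1_g1_{gh}A)^\times$. **We extend $\alpha_g$ to all of $A$ by $\alpha_g(x):=\alpha_g(x1_{g^{-1}})$.** The axioms of [DES, Definition 2.1] then read:

* (P1) $1_1=1$, $\alpha_1=\mathrm{id}$, and $w_{1,g}=w_{g,1}=1_g$;
* (P2) $\alpha_g(1_h)=1_g1_{gh}$;
* (P3) $\alpha_g\alpha_h(x)=w_{g,h}\,\alpha_{gh}(x)\,w_{g,h}^{-1}$, with the inverse taken in $1_g1_{gh}A$;
* (P4) $\alpha_g(w_{h,k})\,w_{g,hk}=w_{g,h}\,w_{gh,k}$.

The action is *untwisted* if $w_{g,h}=1_g1_{gh}$. If $e$ is a central idempotent, then so is $\alpha_g(e)$, and (P3) gives
$$\alpha_g\alpha_h(e)=1_g\,\alpha_{gh}(e).\tag{2.1}$$

A *twisted global action* $(B,\beta,u)$ on a possibly non-unital ring $B$ consists of automorphisms $\beta_g$ of $B$ and units $u_{g,h}$ of the multiplier ring $M=M(B)$. They satisfy $\beta_1=\mathrm{id}$, $u_{1,g}=u_{g,1}=1$ and
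$$\beta_g\beta_h=\operatorname{Ad}(u_{g,h})\beta_{gh},\qquad \beta_g(u_{h,k})u_{g,hk}=u_{g,h}u_{gh,k}.$$
Ring isomorphisms are always extended canonically to multipliers. The action is a *globalization* of $\alpha$ if $A$ is an ideal of $B$ and
$$B=\sum_g\beta_g(A),\quad D_g=A\cap\beta_g(A),\quad \beta_g=\alpha_g\text{ on }D_{g^{-1}},\quad 1_g1_{gh}u_{g,h}=w_{g,h}.$$

Two globalizations $(B,\beta,u)$ and $(B',\beta',u')$ are *equivalent* if there are an isomorphism $\Phi:B\to B'$ fixing $A$ pointwise and units $\varepsilon_g\in M(B')^\times$ such that
$$\Phi\beta_g\Phi^{-1}=\operatorname{Ad}(\varepsilon_g)\beta'_g,\qquad \Phi(u_{g,h})=\varepsilon_g\beta'_g(\varepsilon_h)u'_{g,h}\varepsilon_{gh}^{-1}.\tag{2.2}$$
For unital $B$ and $B'$ this is [DES, Definition 8.6].

Given a globalization, put $E_g=\beta_g(1_A)$. Central idempotents of $A$ are central in $B$ and in $M$, and $\beta$ is a genuine action on the central idempotents of $M$. We have $E_gM=E_gB=\beta_g(A)$ and
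$$E_1E_g=1_g,\qquad E_1\beta_g(x)=\alpha_g(x)\quad(x\in A).\tag{2.3}$$
Each element of $B$ is killed by a finite product of factors $1-E_g$. Hence
$$\text{an element of }B\text{ or of }M\text{ that is killed by every }E_g\text{ is zero.}\tag{2.4}$$
In particular, if $A$ is commutative, then so is $M$, and $\beta$ is a genuine action.

We will use the crossed product $M*G=\bigoplus_g MU_g$. In it the $U_g$ are units with $U_gmU_g^{-1}=\beta_g(m)$ and $U_gU_h=u_{g,h}U_{gh}$.

The following is the only result of [DES] that we need.

**Extension criterion** [DES, Theorem 4.1]. *A unital twisted partial action is globalizable if there are $\tilde w_{g,h}\in A^\times$ with $\tilde w_{1,g}=\tilde w_{g,1}=1$, $\;1_g1_{gh}\tilde w_{g,h}=w_{g,h}$ and*
$$\alpha_g(\tilde w_{h,k})\,\tilde w_{g,hk}=1_g\,\tilde w_{g,h}\,\tilde w_{gh,k}\qquad(g,h,k\in G).\tag{2.5}$$

## 3. Tilings and existence

A *decomposition* of a unital ring $R$ is a family $(p_i)$ of orthogonal central idempotents, possibly zero, for which $R\to\prod_ip_iR$ is bijective. Elements can then be defined componentwise, and equality and invertibility can be checked componentwise. If $(p_i)$ and $(q_j)$ are decompositions, then so is $(p_iq_j)_{i,j}$.

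**Definition 3.1.** A *tiling* for $\alpha$ is a family $(e_t)_{t\in G}$ of central idempotents of $A$ such that $e_1=1$ and, for every $g\in G$, the family $\big(\alpha_{gt}(e_t)\big)_{t\in G}$ is a decomposition of $A$.

**Lemma 3.2.** *A tiling exists in cases (a) and (b) of Theorem B. It also exists if $\alpha$ lies over a pair $(Y,X)$ with $Y$ paracompact.*

*Proof.* In case (a), enlarge $T$ to contain $1$ and list it without repetition as $t_0=1,t_1,\dots$. Put $e_t=0$ for $t\notin T$, and $e_{t_n}=\prod_{m<n}(1-1_{t_n^{-1}t_m})$. By (P2),
$$\alpha_{gt_n}(e_{t_n})=1_{gt_n}\prod_{m<n}(1-1_{gt_m}).$$
For fixed $g$ these idempotents are orthogonal. The hypothesis gives $\prod_{m\le N}(1-1_{gt_m})=0$ for some $N$. So only finitely many of them are nonzero, and their sum is $1$.

In case (b), well-order $G$ with $1$ first and put $e_t=\bigwedge_{s<t}(1-1_{t^{-1}s})$. On central idempotents, $\alpha_a$ is multiplication by $1_{a^{-1}}$ followed by an order isomorphism onto the idempotents below $1_a$. It therefore preserves nonempty infima, and
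$$\alpha_{gt}(e_t)=1_{gt}\Big(1-\bigvee_{s<t}1_{gs}\Big).$$
For fixed $g$ these idempotents are orthogonal. By transfinite induction on $t$, their supremum dominates every $1_{gt}$. Taking $t=g^{-1}$ shows that the supremum is $1$, so they form a decomposition.

Finally, let $Y$ be paracompact. Being locally compact, it is a topological sum of $\sigma$-compact spaces $Y_j$ [B, Chapter I, §9.10]. Cover $Y_j$ by a sequence of translates $t_{j,n}X$. For $y\in Y_j$ put $\tau(y)=t_{j,n}$, where $n$ is least with $y\in t_{j,n}X$. Then redefine $\tau$ to be $1$ on $X$. All translates of $X$ are clopen, so $\tau$ is locally constant.

The sets $V_t=\tau^{-1}(t)\subseteq tX$ thus form a clopen partition of $Y$, with $V_1=X$. Put $e_t=\iota(t^{-1}V_t)$. Then $\alpha_{gt}(e_t)=\iota(X\cap gV_t)$. For fixed $g$ the sets $X\cap gV_t$ partition $X$, and by compactness only finitely many are nonempty. ∎

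**Proposition 3.3.** *A unital twisted partial action with a tiling is globalizable.*

*Proof.* Put $q_g^a=\alpha_a(e_{g^{-1}a})$ for $g,a\in G$. For each $g$, the family $(q_g^a)_a$ is a decomposition of $A$. By $e_1=1$ and (2.1),
$$q_g^a\le1_a,\qquad q_g^g=1_g,\qquad \alpha_g(q_h^a)=1_g\,q_{gh}^{ga}.\tag{3.1}$$
Define $\tilde w_{g,h}\in A$ by
$$q_g^a\,q_{gh}^b\,\tilde w_{g,h}=q_g^a\,q_{gh}^b\,w_{a,\,a^{-1}b}\qquad(a,b\in G).\tag{3.2}$$
Since $q_g^aq_{gh}^b\le1_a1_b$, every component is invertible. Thus $\tilde w_{g,h}\in A^\times$.

Taking $a=g$ and $b=gh$ gives $1_g1_{gh}\tilde w_{g,h}=w_{g,h}$. If $g=1$, only components with $a=1$ are nonzero. If $h=1$, only components with $a=b$ are nonzero. Hence (P1) gives $\tilde w_{1,h}=\tilde w_{g,1}=1$.

Both sides of (2.5) lie in $1_gA$. It therefore suffices to compare them after multiplication by
$$p=q_g^g\,q_{gh}^b\,q_{ghk}^c\qquad(b,c\in G).$$
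By (3.1), $p=\alpha_g\big(q_h^{g^{-1}b}q_{hk}^{g^{-1}c}\big)$. So (3.2) yields
$$p\,\alpha_g(\tilde w_{h,k})=p\,\alpha_g(w_{g^{-1}b,\,b^{-1}c}),\qquad p\,\tilde w_{g,hk}=p\,w_{g,\,g^{-1}c},$$
$$p\,\tilde w_{g,h}=p\,w_{g,\,g^{-1}b},\qquad p\,\tilde w_{gh,k}=p\,w_{b,\,b^{-1}c}.$$
The required equality is now (P4) for the triple $(g,\,g^{-1}b,\,b^{-1}c)$, multiplied by $p$. The extension criterion applies. ∎

## 4. Uniqueness

Throughout this section, up to the proof of Theorem B, $(e_t)$ is a tiling for $\alpha$.

**Lemma 4.1.** *For any globalization $(B,\beta,u)$, the idempotents $f_t=\beta_t(e_t)$ form a decomposition of $M=M(B)$.*

*Proof.* The isomorphism $\beta_{g^{-1}}:E_gB\to A$ sends $E_gf_t$ to $\alpha_{g^{-1}t}(e_t)$, by (2.3). So $(E_gf_t)_t$ is a decomposition of $E_gB$ for every $g$. By (2.4), the $f_t$ are orthogonal and $M\to\prod_tf_tM$ is injective.

Let $m_t\in f_tM$ be given for all $t$. Let $b_g\in E_gB$ be the element with $f_tb_g=E_gm_t$ for all $t$. By injectivity, $E_hb_g=E_gb_h$. For a finite sum $x=\sum x_g$ with $x_g\in E_gB$, set
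$$mx=\sum b_gx_g,\qquad xm=\sum x_gb_g.$$
Then $E_h(mx)=b_hx$ and $E_h(xm)=xb_h$ for all $h$. By (2.4), these formulas show that $m$ is well defined and is a multiplier. It satisfies $E_gm=b_g$ for all $g$, and hence $f_tm=m_t$ for all $t$. ∎

**Proposition 4.2.** *Any two globalizations of $\alpha$ are equivalent.*

*Proof.* We bring a globalization $(B,\beta,u)$ into a normal form that depends only on $\alpha$ and the tiling. By Lemma 4.1,
$$\Theta:M\to\prod_te_tA,\qquad \Theta(m)_t=e_t\,\beta_t^{-1}(m),$$
is a ring isomorphism. Since $f_1=1_A$, it sends $x\in A$ to the family with entry $x$ at $t=1$ and $0$ elsewhere.

Fix $g$. The family $\big(f_s\beta_g(f_t)\big)_{s,t}$ is a decomposition of $M$, and each $U_sU_{s^{-1}gt}U_t^{-1}$ belongs to $M^\times U_g$. So there is a unique $W_g=\eta_gU_g$, with $\eta_g\in M^\times$, such that
$$f_s\beta_g(f_t)\,W_g=f_s\beta_g(f_t)\,U_sU_{s^{-1}gt}U_t^{-1}\qquad(s,t\in G).\tag{4.1}$$
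Put $\gamma_g=\operatorname{Ad}(W_g)|_M$ and $v_{g,h}=W_gW_hW_{gh}^{-1}\in M^\times$.

For $s,t,r\in G$ write $a=s^{-1}gt$ and $b=t^{-1}hr$. We claim that, for all $m\in M$,
$$\alpha_a(e_t)\,\Theta(\gamma_g(m))_s=e_s\,\alpha_a\big(\Theta(m)_t\big),\tag{4.2}$$
$$\alpha_a(e_t)\,\alpha_{ab}(e_r)\,\Theta(v_{g,h})_s=e_s\,\alpha_a(e_t)\,\alpha_{ab}(e_r)\,w_{a,b}.\tag{4.3}$$

By (2.3), $f_s\beta_g(f_t)=\beta_s\big(e_s\alpha_a(e_t)\big)$. By (4.1),
$$f_s\beta_g(f_t)\,\gamma_g(m)=f_s\beta_g(f_t)\,\beta_s\beta_a\beta_t^{-1}(m).$$
Applying $\beta_s^{-1}$ and using (2.3) gives (4.2).

Next let
$$p=f_s\,\beta_g(f_t)\,\beta_{gh}(f_r)=\beta_s\big(e_s\alpha_a(e_t)\alpha_{ab}(e_r)\big).$$
Since $\beta_g^{-1}(p)\le f_t\beta_h(f_r)$, three applications of (4.1) give
$$pW_gW_h=p\,(U_sU_aU_t^{-1})(U_tU_bU_r^{-1})=p\,\beta_s(u_{a,b})\,U_sU_{ab}U_r^{-1}=p\,\beta_s(u_{a,b})\,W_{gh}.$$
Thus $pv_{g,h}=p\beta_s(u_{a,b})$. Apply $\beta_s^{-1}$ and use $\alpha_a(e_t)\alpha_{ab}(e_r)\le1_a1_{ab}$ to obtain (4.3).

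For fixed $s,g,h$, the families $\big(\alpha_{s^{-1}gt}(e_t)\big)_t$ and $\big(\alpha_{s^{-1}ghr}(e_r)\big)_r$ are decompositions of $A$. Hence (4.2) and (4.3) determine $\Theta\gamma_g\Theta^{-1}$ and $\Theta(v_{g,h})$ from $\alpha$ and the tiling alone.

Now take a second globalization and mark its data with primes. The isomorphism $\Phi=\Theta'^{-1}\Theta:M\to M'$ fixes $A$ pointwise and satisfies
$$\Phi\gamma_g=\gamma'_g\Phi,\qquad \Phi(v_{g,h})=v'_{g,h}.$$
We have $\gamma_g(A)=E_gM=\beta_g(A)$, so $\Phi$ maps $B=\sum_g\gamma_g(A)$ onto $B'$.

Moreover, $\Phi$ extends to an isomorphism $M*G\to M'*G$ with $W_g\mapsto W_g'$. This extension sends $U_g$ to $\varepsilon_gU'_g$, where $\varepsilon_g=\Phi(\eta_g)^{-1}\eta'_g$. Applying it to the relations $U_gmU_g^{-1}=\beta_g(m)$ and $U_gU_h=u_{g,h}U_{gh}$ gives (2.2). ∎

The same method works in every cohomological degree. Below, $H^n(G,A)$ denotes the partial cohomology of [DK], as used in [DKS1].

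**Proposition 4.3.** *Suppose in addition that $A$ is commutative and $\alpha$ is untwisted, with untwisted enveloping action $(B,\beta)$. Then restriction is an isomorphism $H^n(G,M(B)^\times)\to H^n(G,A)$ for every $n\ge0$.*

*Proof.* Let $C^n$ be the group of equivariant maps $G^{n+1}\to M^\times$. Let $P^n$ be the group of equivariant maps $F:G^{n+1}\to B$ with
$$F(g_0,\dots,g_n)\in(E_{g_0}\cdots E_{g_n}B)^\times.$$
Give both the usual homogeneous differential, taking inverses in the relevant ideals. By (2.3), evaluation at $(1,x_1,x_1x_2,\dots,x_1\cdots x_n)$ identifies $P^\bullet$ with the partial cochain complex of [DK]. The restriction $\rho:C^n\to P^n$ is multiplication by $E_{g_0}\cdots E_{g_n}$.

For fixed $(g_0,\dots,g_n)$, the idempotents $p=\prod_i\beta_{g_i}(f_{t_i})$, indexed by $(t_0,\dots,t_n)$, form a decomposition of $M$. They satisfy $p\le\prod_iE_{g_it_i}$. Define $\sigma:P^n\to C^n$ and $H:C^{n+1}\to C^n$ by
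$$p\,(\sigma F)(g_0,\dots,g_n)=p\,F(g_0t_0,\dots,g_nt_n),$$
$$p\,(HF)(g_0,\dots,g_n)=p\prod_{i=0}^nF(g_0,\dots,g_i,g_it_i,\dots,g_nt_n)^{(-1)^i}.$$
Both formulas preserve equivariance.

Each $p$ lies below the corresponding idempotent for every face of $(g_0,\dots,g_n)$, so $\sigma$ is a cochain map. Taking all $t_i=1$ gives $\rho\sigma=\mathrm{id}$. On each component, $H$ is the usual prism operator between the vertex maps $i\mapsto g_i$ and $i\mapsto g_it_i$. It is therefore a cochain homotopy between $\mathrm{id}$ and $\sigma\rho$. ∎

**Proof of Theorem B.** Existence and uniqueness follow from Lemma 3.2 and Propositions 3.3 and 4.2.

For the last assertion, let $(B,\beta,u)$ be any globalization. The ring $B$ is unital if and only if $Q_T=\prod_{t\in T}(1-E_t)$ vanishes for some finite $T$. By (2.4), $Q_T=0$ if and only if
$$E_1\beta_g(Q_T)=\prod_{t\in T}(1_A-1_{gt})$$
vanishes for all $g$. This says exactly that $A=\sum_{t\in T}D_{gt}$ for all $g$. (For actions already known to be globalizable, this equivalence is noted in [BC].) Since the condition also guarantees existence, by case (a), the assertion follows. ∎

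## 5. A counterexample on sequences

**Proof of Theorem C.** Let $K$ be the field of scalars, and index sequences by $n\ge1$. Write $G=\prod_{n\ge0}\mathbb Z/2$ additively, and put
$$z=(1,0,0,\dots),\qquad G_n=\{g:g_1=\dots=g_{n-1}=0\}\quad(n\ge1).$$
The subgroups $G_n$ decrease and have intersection $\{0,z\}$.

Let $1_g(n)=1$ if $g\in G_n$, and $1_g(n)=0$ otherwise. Let $\alpha_g$ be the identity of $D_g=1_gA$, and put
$$w_{g,h}(n)=1_g(n)\,1_h(n)\,(-1)^{g_0h_n}.$$
The sequence $1_g$ is constant if $g\in\{0,z\}$, and finitely supported otherwise. Likewise, $w_{g,h}$ is constant if $g,h\in\{0,z\}$, and finitely supported otherwise. So these sequences lie in $A$. Axioms (P1)–(P4) hold because each $G_n$ is a subgroup and $(g,h)\mapsto g_0h_n$ is bilinear.

Suppose that $(B,\beta,u)$ is a globalization. Then $M$ is commutative and $\beta$ is a genuine action. The automorphism $\beta_z$ is the identity on $A$ and commutes with every $\beta_g$, so $\beta_z=\mathrm{id}$.

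Put $\lambda_g=u_{z,g}u_{g,z}^{-1}$, so that $U_zU_gU_z^{-1}=\lambda_gU_g$. Conjugating $U_gU_h=u_{g,h}U_{g+h}$ by $U_z$ gives
$$\lambda_{g+h}=\lambda_g\,\beta_g(\lambda_h).$$
Let $\lambda_h(n)\in K^\times$ denote the $n$th term of $1_A\lambda_h\in A^\times$.

If $g\in G_n$, then $\beta_g$ fixes the $n$th coordinate ideal of $A$ pointwise, and
$$\lambda_g(n)=w_{z,g}(n)/w_{g,z}(n)=(-1)^{g_n}.$$
Therefore
$$\lambda_{g+h}(n)=(-1)^{g_n}\lambda_h(n)\qquad(g\in G_n,\ h\in G).$$
So $\lambda_h(n)$ depends only on $h_1,\dots,h_n$, and it changes sign when $h_n$ is changed.

Put $h_0=h_1=0$, and choose $h_2,h_3,\dots$ recursively so that $\lambda_h(n)\ne\lambda_h(n-1)$ for all $n\ge2$. Then $1_A\lambda_h$ is not eventually constant, a contradiction.

For convergent complex sequences, choose $h_n$ so that $\operatorname{Re}\big(\lambda_h(n)/\lambda_h(n-1)\big)\le0$. This is again a contradiction: a unit of $A$ has a nonzero limit, so these ratios must tend to $1$. ∎

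## 6. A counterexample for every uncountable group

For a prime $p$, let $\mu\subset\mathbb C^\times$ be the group of $p$th roots of unity, with generator $\zeta$. Put $\mu_0=\mu\cup\{0\}$. Powers of $\mu_0$ carry the product topology.

**Lemma 6.1.** *Let $I$ be uncountable and $Z=\mu_0^I\setminus\{0\}$. There is no continuous $F:Z\to\mathbb C^\times$ with $F(\zeta x)=\zeta F(x)$ for all $x$.*

*Proof.* Suppose that $F$ exists. Dividing by $|F|$, we may assume $|F|=1$. Let $\epsilon=|1-\zeta|/4$, and let $\delta_i\in Z$ be the characteristic function of $\{i\}$. By continuity there is a finite $J_i\subseteq I\setminus\{i\}$ such that
$$|F(x)-F(\delta_i)|<\epsilon\quad\text{whenever }x(i)=1\text{ and }x|_{J_i}=0.$$

Take a countably infinite $I_0\subseteq I$. Choose $j\in I$ outside the countable set $I_0\cup\bigcup_{i\in I_0}J_i$, and then choose $i\in I_0\setminus J_j$. Thus $i\ne j$, $j\notin J_i$ and $i\notin J_j$.

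For $\eta\in\mu$ and $x=\delta_i+\eta\delta_j$ we get
$$|F(x)-F(\delta_i)|<\epsilon,\qquad |F(\eta^{-1}x)-F(\delta_j)|<\epsilon.$$
Hence $|F(\delta_i)-\eta F(\delta_j)|<2\epsilon$. Taking $\eta=1$ and $\eta=\zeta$ gives $|1-\zeta|<4\epsilon$, a contradiction. ∎

Let $G$ be uncountable and fix $z\ne1$ in $G$. Choose a prime $p$ dividing the order of $z$. If $z$ has infinite order, $p$ may be any prime.

Let $\Omega$ be the set of functions $\omega:G^3\to\mu_0$ with the following properties, where $S(\omega)=\{a:\omega(a,a,a)\ne0\}$:

* $\omega(a,b,c)\neq0$ if and only if $a,b,c\in S(\omega)$;
* $\omega(a,a,b)=\omega(a,b,b)=1$ for $a,b\in S(\omega)$;
* for $a,b,c,d\in S(\omega)$,
$$\omega(b,c,d)\,\omega(a,b,d)=\omega(a,b,c)\,\omega(a,c,d).\tag{6.1}$$

Each instance of these conditions involves finitely many coordinates. So $\Omega$ is closed in $\mu_0^{G^3}$, and hence compact. The group $G$ acts on it by
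$$(g\omega)(a,b,c)=\omega(g^{-1}a,g^{-1}b,g^{-1}c).$$
Put
$$Y=\Omega\setminus\{0\},\qquad X=\{\omega:1\in S(\omega)\}.$$
Then $gX=\{\omega:g\in S(\omega)\}$, and $(Y,X)$ is a $G$-pair.

Let $G$ act by translation on the ring $C_c(Y)$ of compactly supported continuous complex functions. Restrict this action to the ideal $A=C(X)$, so that $D_g=C(X\cap gX)$. Twist the resulting partial action by
$$w_{g,h}(\omega)=\omega(1,g,gh)\qquad(\omega\in X).$$
Axioms (P1)–(P3) are immediate, and (P4) is (6.1) for $(1,g,gh,ghk)$. We obtain a unital twisted partial action $\alpha$ lying over $(Y,X)$.

**Proposition 6.2.** *This action has no globalization.*

*Proof.* Suppose that $(B,\beta,u)$ is a globalization.

*Step 1: every $\omega\in Y$ extends to a cocycle on all of $G$, continuously and equivariantly in $\omega$.*

As $A$ is commutative, $\beta$ is an enveloping action of the underlying untwisted partial action. By uniqueness of untwisted enveloping actions [DE, Theorem 4.5], we may take $B=C_c(Y)$ with the translation action.

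Explicitly, the identification is $\sum\beta_g(x_g)\mapsto\sum g\cdot x_g$ for $x_g\in A$. By (2.3) and (2.4), either sum vanishes exactly when $\sum_g\alpha_{hg}(x_g)=0$ for all $h$. Products correspond because $\beta_g(x)\beta_h(y)=\beta_g\big(x\,\alpha_{g^{-1}h}(y)\big)$.

Thus $M=C(Y)$, and each $u_{g,h}$ is a continuous function $Y\to\mathbb C^\times$. For $\omega\in Y$ and arbitrary $a,b,c\in G$, put
$$\hat\omega(a,b,c)=u_{a^{-1}b,\,b^{-1}c}(a^{-1}\omega)\in\mathbb C^\times.$$
This is continuous in $\omega$, and $\widehat{g\omega}(ga,gb,gc)=\hat\omega(a,b,c)$. The cocycle identity for $u$ says that $\hat\omega$ satisfies (6.1) for all $a,b,c,d\in G$. Since $u$ restricts to $w$, we have $\hat\omega=\omega$ on $S(\omega)^3$.

*Step 2: a family of points fixed by $z$.*

Let $I$ be the uncountable set of cosets $\langle z\rangle a$. View elements of $Z=\mu_0^I\setminus\{0\}$ as functions $x$ on $G$ with $x(za)=x(a)$. By the choice of $p$, there is a function $\ell:G\to\mathbb Z/p$ with $\ell(za)=\ell(a)+1$.

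For $x\in Z$ define
$$\omega_x(a,b,c)=\begin{cases}\big(x(c)/x(b)\big)^{\ell(b)-\ell(a)}&\text{if }x(a)x(b)x(c)\ne0,\\0&\text{otherwise.}\end{cases}$$
The first two conditions defining $\Omega$ are clear. Identity (6.1) follows on writing $x(d)/x(b)=\big(x(d)/x(c)\big)\big(x(c)/x(b)\big)$. So $x\mapsto\omega_x$ is a continuous map $Z\to Y$. It satisfies
$$z\omega_x=\omega_x,\qquad\omega_{\zeta x}=\omega_x.$$

*Step 3: lowering the degree.*

Fix $x\in Z$, and write $\sigma=\hat\omega_x$ and $a'=za$. Steps 1 and 2 give $\sigma(a',b',c')=\sigma(a,b,c)$. Put
$$L_x(a,b)=\frac{\sigma(a,a',b')}{\sigma(a,b,b')}\qquad(a,b\in G).$$
Three instances of (6.1) are
$$\begin{aligned}
\sigma(a',b',c')\,\sigma(a,a',c')&=\sigma(a,a',b')\,\sigma(a,b',c'),\\
\sigma(b,b',c')\,\sigma(a,b,c')&=\sigma(a,b,b')\,\sigma(a,b',c'),\\
\sigma(b,c,c')\,\sigma(a,b,c')&=\sigma(a,b,c)\,\sigma(a,c,c').
\end{aligned}$$
Multiplying the first by the third and dividing by the second gives
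$$L_x(a,c)=L_x(a,b)\,L_x(b,c)\qquad(a,b,c\in G).$$

If $x(a)x(b)\ne0$, then $L_x(a,b)$ can be computed from $\omega_x$, and it equals $x(b)/x(a)$. Consequently
$$F(x)=\frac{x(b)}{L_x(1,b)},\qquad\text{where }x(b)\ne0,$$
does not depend on the choice of $b$.

The function $F:Z\to\mathbb C^\times$ is continuous on each open set $\{x:x(b)\neq0\}$, and these sets cover $Z$. Since $\omega_{\zeta x}=\omega_x$, we have $L_{\zeta x}=L_x$, and hence $F(\zeta x)=\zeta F(x)$. This contradicts Lemma 6.1. ∎

## 7. Paracompactness and the proof of Theorem A

**Proof of Theorem D.** The implication 1⇒2 follows from Lemma 3.2 and Propositions 3.3 and 4.2. The implication 2⇒3 is immediate.

Assume 3. We construct two globalizations of one action and show that an isomorphism between their rings forces $Y$ to be paracompact.

Let $\Lambda=\mathbb F_2[T_t^{\pm1}:t\in G]$, graded by total degree, with $G$ acting by $gT_t=T_{gt}$. For $y\in Y$ put $S(y)=\{t:y\in tX\}$.

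For $d=0,1$, let $N_d$ be the group of compactly supported locally constant functions $f:Y\to\Lambda$ such that each $f(y)$ is homogeneous of degree $d$ (possibly zero) and involves only variables $T_t$ with $t\in S(y)$. Then $N_0$ is a commutative ring and $N_1$ is an $N_0$-module. The formula $(g\cdot f)(y)=g\big(f(g^{-1}y)\big)$, applied entrywise, defines an action $\gamma$ of $G$ on each of the rings
$$B_d=\begin{pmatrix}N_0&N_d\\0&N_0\end{pmatrix},\qquad d=0,1.$$

Let $A_d\subseteq B_d$ be the unital ideal of matrices supported on $X$. Then $B_d=\sum_g\gamma_g(A_d)$. Let $\alpha$ be the restriction of $\gamma$ to $A=A_0$. It is an untwisted unital partial action lying over $(Y,X)$, and $(B_0,\gamma,1)$ is a globalization of it.

Since $1\in S(y)$ for $y\in X$, multiplying the upper right entry by $T_1$ is a ring isomorphism $j:A_0\to A_1$. Define $\kappa_g\in M(B_1)^\times$ to be $\operatorname{diag}(T_1/T_g,\,1)$ on $X\cap gX$ and the identity matrix elsewhere. Then
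$$\beta_g=\operatorname{Ad}(\kappa_g)\gamma_g,\qquad u_{g,h}=\kappa_g\,\gamma_g(\kappa_h)\,\kappa_{gh}^{-1}$$
is a twisted global action on $B_1$.

Suppose that $x\in D_{g^{-1}}$ has upper right entry $f$. Then $\beta_g(j(x))$ has upper right entry
$$(T_1/T_g)\,T_g\,(g\cdot f)=T_1\,(g\cdot f).$$
Hence $\beta_g(j(x))=j(\alpha_g(x))$. On $X\cap gX\cap ghX$ we have $u_{g,h}=1$, because
$$(T_1/T_g)(T_g/T_{gh})(T_{gh}/T_1)=1.$$
So $(B_1,\beta,u)$ is also a globalization of $\alpha$, once $A$ is identified with $A_1$ through $j$. By assumption, $B_0\cong B_1$ as rings.

Write $\mathbf 1_V$ for the characteristic function of $V$, and $\mathbf e_{ik}$ for the matrix units. Commuting a matrix with all $\mathbf 1_{tX}\mathbf e_{11}$ and all $\mathbf 1_{tX}T_t^d\,\mathbf e_{12}$ shows that the centre of $B_d$ consists of the scalar matrices over $N_0$. Since $\Lambda$ is a domain, the set of nilpotent elements of $B_d$ is $N_d\mathbf e_{12}$.

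Thus in $B_0$ the nilpotent elements form a module over the centre that is isomorphic to the centre. The same must hold in $B_1$. So there is an $N_0$-module isomorphism $\psi:N_0\to N_1$.

Put $\nu(y)=\psi(\mathbf 1_V)(y)$, where $V$ is any compact open neighbourhood of $y$. This is independent of $V$, because $\psi(\mathbf 1_{V\cap V'})=\mathbf 1_{V'}\psi(\mathbf 1_V)$. The function $\nu$ is locally constant, and $\psi(f)=f\nu$ for all $f\in N_0$. Every $\mathbf 1_{tX}T_t$ lies in the image of $\psi$, so $\nu$ vanishes nowhere.

Being nonzero and homogeneous of degree $1$, the element $\nu(y)$ involves at least one variable. Fix a well-ordering of $G$, and let $\tau(y)$ be the least $t$ such that $T_t$ occurs in $\nu(y)$. Then $\tau$ is locally constant and $y\in\tau(y)X$. Its fibres are clopen subsets of translates of $X$, so they partition $Y$ into compact open sets. Hence $Y$ is paracompact. ∎

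**Proof of Theorem A.** If $G$ is countable, case (a) of Theorem B holds with $T=G$, because $D_1=A$. This gives statements 2 and 3.

If $G$ is uncountable, Proposition 6.2 shows that statement 2 fails in the stated form. The action constructed there lies over a $G$-pair $(Y,X)$, which therefore violates condition 2 of Theorem D. It then also violates condition 3 of Theorem D. So some untwisted unital partial action of $G$ has two twisted globalizations on non-isomorphic rings. These are not equivalent, and statement 3 fails. ∎

## 8. Partial cohomological dimension

For a field $K$, the number $\operatorname{cd}_K^{par}G$ is the supremum of those $n$ for which $H^n_{par}(G,V)\ne0$ for some module $V$ over the partial group algebra $K_{par}G$ [ADK].

We use the following description from [DKS2, Sections 1 and 2]. A unital partial action $\alpha$ on a $K$-algebra $V$ makes $V$ a $K_{par}G$-module by $[g]\cdot x=\alpha_g(x)$. Its cohomology $H^\bullet_{par}(G,V)$ is computed by the complex of functions $f:G^n\to V$ with
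$$f_{g_1,\dots,g_n}\in1_{g_1}1_{g_1g_2}\cdots1_{g_1\cdots g_n}V.$$
In degrees one and two the differentials are
$$(\delta f)_{g,h}=\alpha_g(f_h)-1_gf_{gh}+1_{gh}f_g,$$
$$(\delta m)_{g,h,k}=\alpha_g(m_{h,k})-1_gm_{gh,k}+1_{gh}m_{g,hk}-1_{ghk}m_{g,h}.$$

**Proof of Corollary E.** Since $G$ is torsion-free, the construction of Section 6 applies with any prime $p$. Let $V=C(X,\mathbb F_p)$, with the partial action induced by translation. Define $m_{g,h}\in V$ by $w_{g,h}=\zeta^{m_{g,h}}$ on $X\cap gX\cap ghX$, and $m_{g,h}=0$ elsewhere. By (P4), $\delta m=0$.

Suppose that $m=\delta f$. Then $f_1=m_{1,1}=0$. Extend each $f_g$ by zero to $Y$, and put $\kappa_g=\zeta^{f_g}\in C(Y)^\times$. The functions
$$u_{g,h}=\kappa_g\,(g\cdot\kappa_h)\,\kappa_{gh}^{-1}$$
form a normalized global cocycle, and $u_{g,h}=w_{g,h}$ on $X\cap gX\cap ghX$. Together with the translation action on $C_c(Y)$, they give a globalization. This contradicts Proposition 6.2.

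Hence $H^2_{par}(G,V)\ne0$, whereas a nontrivial free group has cohomological dimension $1$ over $\mathbb F_p$. ∎
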